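\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newenvironment{enuma}{\begin{enumerate}[\upshape(a)]}{\end{enumerate}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\xxx}[2][k]{#2_1\times\cdots\times #2_{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
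\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Krull-Remak-Schmidt theorem for fusion systems]
{A short proof of the Krull-Remak-Schmidt theorem for fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Oliver's theorem that any two
factorizations of a saturated fusion system over a discrete $p$-toral group
into indecomposable subsystems are related by a normal automorphism. The
proof includes the version with a group of operators, and it shows that the
hypothesis of saturation can be dropped.
\end{abstract}

\maketitle

Fix a prime $p$. A group $S$ is called discrete $p$-toral if it has a
normal subgroup of finite $p$-power index isomorphic to $(\Z/p^\infty)^r$
for some $r\ge0$; the case $r=0$ gives the finite $p$-groups. A fusion
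system over $S$ is a category of injective homomorphisms between subgroups
of $S$, modeled on those induced by conjugation in a larger group. These
categories were introduced by Puig \cite{Puig} for finite $S$, and by
Broto, Levi, and Oliver \cite{BLO} in general.

By the classical Krull-Remak-Schmidt theorem \cite[Theorem 2.4.8]{Suzuki},
two decompositions of a finite group $G$ into indecomposable direct factors
differ by an automorphism that acts trivially on $[G,G]$ and on $G/Z(G)$.
Oliver \cite{O} proved the analogous result for saturated fusion systems.
The case of reduced fusion systems over finite $p$-groups had been settled
earlier by Andersen, Oliver, and Ventura \cite[Theorem C]{AOV}. Following
\cite{O}, call an automorphism $\alpha$ of a fusion system $\calf$ over $S$
\emph{normal} if it fixes each element of the focal subgroup $\foc(\calf)$
and $[\alpha,S]$ lies in the center $Z(\calf)$. Our purpose is to give a
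short proof of Oliver's theorem, in the following form.

\begin{Th}\label{ThA}
Every fusion system $\calf$, saturated or not, over a discrete $p$-toral
group $S\ne1$ is a direct product of finitely many indecomposable
subsystems. Given two such factorizations
\[ \calf=\xxx\cale=\xxx[m]{\cale^*}, \]
we have $k=m$, and some normal automorphism $\alpha$ of $\calf$ and some
$\sigma\in\Sigma_k$ satisfy $\alpha(\cale_i)=\cale^*_{\sigma(i)}$ for all
$i$.
\end{Th}

Existence is Proposition \ref{p:exists}. Uniqueness is proved in Theorem
\ref{t:KRS}, which also allows a group $\Omega$ of operators. For saturated
$\calf$, these results are Theorems A and 5.2 in \cite{O}.

Like the classical proof and the one in \cite{O}, ours consists of a
Fitting lemma followed by an exchange of factors. Most of the work in
\cite{O} goes into the Fitting lemma \cite[Proposition 4.6]{O}. There one
develops a theory of images, commuting subsystems, and sums of morphisms,
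uses it to split the group $S$, and then shows that $\calf$ splits by means
of Alperin's fusion theorem and a study of the centric radical subgroups of
a product. We avoid all of this by working with those endomorphisms $f$ of
$S$ for which
\[ \mu_f(x,y)=f(xy^{-1})\,y \]
is a morphism from $\calf\times\calf$ to $\calf$. They are closed under
composition because $\mu_{fg}(x,y)=\mu_f(\mu_g(x,y),y)$. When such an
endomorphism $e$ is idempotent, $\mu_e$ itself provides the isomorphism
that splits $\calf$. So the Fitting lemma comes down to taking an
idempotent power of $f$, or a limit of powers if $S$ is infinite. A
minimality argument then finishes the proof, with no need for sums of
endomorphisms.

No result of \cite{O} is used, but several ideas are borrowed. Our
condition on $f$ is a variant of Oliver's definition of a normal
endomorphism \cite[Definition 4.1]{O}, and parts (a) and (c) of Lemma
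\ref{l:central} are counterparts of \cite[Proposition 4.4(a) and Lemma
4.3]{O}. The map $h$ in Lemma \ref{l:exchange} is the classical exchange
map, which also appears in the proof of \cite[Theorem 5.2]{O}. Encoding a
direct decomposition by a homomorphism of two variables is a standard
device in universal algebra: see the decomposition functions of Chang,
J\'onsson, and Tarski \cite{CJT}, and \cite[Chapters 4 and 5]{MMT}.

Sections \ref{s:groups} and \ref{s:products} consist mostly of definitions.
The maps $\mu_f$ are studied in Section \ref{s:adm}, and uniqueness is
proved in Section \ref{s:KRS}. When $S$ is finite, the ``local powers''
defined below are ordinary powers, and Lemmas \ref{l:powers} and
\ref{l:central}(b) are immediate.

\medskip

\noindent\textbf{Notation and conventions:} For maps $f$ and $g$, we write
$fg$ for the composite $x\mapsto f(g(x))$, never for a pointwise product.
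Indecomposable fusion systems are by convention over nontrivial groups, as
they must be if the number of factors is to be well defined.

\section{\texorpdfstring{Discrete $p$-toral groups and fusion systems}
{Discrete p-toral groups and fusion systems}}\label{s:groups}

Subgroups and finite products of discrete $p$-toral groups are discrete
$p$-toral \cite[Lemma 1.3]{BLO}. This is the only result that we quote.

\begin{Defi}
Let $S$ be a group and $f\in\End(S)$. A map $g\colon S\to S$ is a
\emph{local power} of $f$ if for each finite subset $X\subseteq S$ there is
$n\ge1$ with $g|_X=f^n|_X$.
\end{Defi}

A local power of $f$ is a homomorphism, and it commutes with every
automorphism that commutes with $f$, since both properties can be tested on
finite subsets.

\begin{Lem}\label{l:powers}
Let $f$ be an endomorphism of a discrete $p$-toral group $S$. Then
\begin{enuma}
\item some local power of $f$ is idempotent; and
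\item if $f$ is injective, then it is bijective, and $f^{-1}$ is a local
power of $f$.
\end{enuma}
\end{Lem}

\begin{proof}
Let $S_0\cong(\Z/p^\infty)^r$ be normal of finite index in $S$. Being
divisible, $f(S_0)$ has trivial image in $S/S_0$. So $f$ maps $S_0$ into
itself, and hence does the same for each of the finite groups
$V_n=\{t\in S_0\mid t^{p^n}=1\}$. Choose a finite set $X$ with $S=S_0X$.
Then $S$ is the increasing union of the finite sets $X_n=V_nX$. For all
large $n$ we have $f(X)\subseteq X_n$, and so
$f(X_n)\subseteq V_nX_n=X_n$. Consider any such $n$, and put $N=|X_n|$.

\smallskip\noindent\textbf{(a)} The sequence $f^i|_{X_n}$ ($i\ge N$) is
periodic, with period dividing $N!$. So the maps $f^{j!}|_{X_n}$ ($j\ge N$)
are all equal, and are idempotent. Sending each $x\in S$ to the eventual
value of $f^{j!}(x)$ therefore defines an idempotent local power of $f$.

\smallskip\noindent\textbf{(b)} If $f$ is injective, then it permutes
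$X_n$, with inverse $f^{2\cdot N!-1}|_{X_n}$.
\end{proof}

\begin{Defi}
A \emph{fusion system} $\calf$ over a discrete $p$-toral group $S$ is a
category with the subgroups of $S$ as objects and certain injective
homomorphisms as morphisms. It must contain all maps induced by conjugation
in $S$, and each of its morphisms must be an isomorphism of $\calf$
followed by an inclusion.
\begin{enuma}
\item Two elements of $S$ are \emph{$\calf$-conjugate} if some morphism in
$\calf$ sends one to the other. The elements $xy^{-1}$, with $x$ and $y$
$\calf$-conjugate, generate the \emph{focal subgroup} $\foc(\calf)$.
\item A subgroup $Z\le Z(S)$ is \emph{central} in $\calf$ if every
$\varphi\in\Hom_\calf(P,S)$, for $P\le S$, has an extension in
$\Hom_\calf(PZ,S)$ that fixes $Z$ elementwise. The central subgroups
generate the \emph{center} $Z(\calf)$.
\item A \emph{subsystem} of $\calf$ is a subcategory that is a fusion
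system over some $T\le S$. The full subsystem over $T$ is written
$\calf|_{\le T}$.
\end{enuma}
\end{Defi}

Note that an element of a central subgroup is $\calf$-conjugate only to
itself. From now on, all fusion systems are over discrete $p$-toral groups.

\section{Morphisms and products of fusion systems}\label{s:products}

We use the same morphisms and products as in \cite[\S\,2]{O}.

\begin{Defi}
Let $\cale$ and $\calf$ be fusion systems over $T$ and $S$. A homomorphism
$f\colon T\to S$ is a \emph{morphism} $\cale\to\calf$ if for each
$\varphi\in\Hom_\cale(P,Q)$ there is
$\widehat f(\varphi)\in\Hom_\calf(f(P),f(Q))$ such that
\[ \widehat f(\varphi)(f(x))=f(\varphi(x))\qquad\text{for all }x\in P. \]
We write $\End(\calf)$ for the monoid of morphisms $\calf\to\calf$, and
$\Aut(\calf)$ for its group of units.
\end{Defi}

The formula determines $\widehat f(\varphi)$, so $\widehat f$ is a functor.
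Trivial homomorphisms and inclusions of subsystems are morphisms, and a
morphism to $\calf$ with values in $A\le S$ is a morphism to
$\calf|_{\le A}$. An automorphism $\alpha$ of $\calf$ carries each
subsystem $\cale$ to a subsystem $\alpha(\cale)=\widehat\alpha(\cale)$.

\begin{Defi}
Let $\cale_1,\dots,\cale_k$ be fusion systems over $T_1,\dots,T_k$.
\begin{enuma}
\item Their \emph{product} is the fusion system over $\xxx T$ whose
morphisms are the restrictions of the maps $\xxx\varphi$, with $\varphi_i$
a morphism in $\cale_i$.
\item If the $\cale_i$ are subsystems of $\calf$, we write
$\calf=\xxx\cale$ when multiplication $(x_1,\dots,x_k)\mapsto x_1\cdots
x_k$ is an isomorphism from their product to $\calf$.
\item A fusion system over a nontrivial group is \emph{indecomposable} if
it is not the product of two subsystems over nontrivial subgroups.
\end{enuma}
\end{Defi}

Two consequences of this definition will be used often. First, the
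projections of a product are morphisms, and a homomorphism into a product
is a morphism if each of its components is one. Second, if
$\calf=\xxx\cale$ and $J\subseteq\{1,\dots,k\}$, then restricting the maps
$\xxx\varphi$ to subgroups of $T_J=\prod_{i\in J}T_i$ gives
\begin{equation}\label{e:full}
\calf|_{\le T_J}=\prod_{i\in J}\cale_i .
\end{equation}
In particular, direct factors are full subsystems. Factors can be grouped
together, or factored further, just as for groups.

\begin{Prop}\label{p:exists}
Every fusion system $\calf$ over $S\ne1$ is a product of finitely many
indecomposable subsystems.
\end{Prop}

\begin{proof}
Let $S_0\cong(\Z/p^\infty)^r$ be normal of finite index in $S$. If $\calf$
is a product of $k$ subsystems over nontrivial subgroups, then $S$ contains
a copy of $(\Z/p)^k$, and so $p^k\le p^r|S/S_0|$. Choose such a
factorization with $k$ as large as possible.
\end{proof}

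\section{Admissible endomorphisms}\label{s:adm}

Throughout this section, $\calf$ is a fusion system over $S$.

\begin{Defi}
For $f\in\End(S)$, define maps $f'\colon S\to S$ and
$\mu_f\colon S\times S\to S$ by
\[ f'(x)=f(x)^{-1}x,\qquad \mu_f(x,y)=f(x)f'(y)=f(xy^{-1})\,y. \]
We call $f$ \emph{admissible} if $\mu_f$ is a morphism
$\calf\times\calf\to\calf$, and write $\Adm(\calf)$ for the set of
admissible endomorphisms.
\end{Defi}

If $f$ is admissible, then $f=\mu_f(-,1)$ and $f'=\mu_f(1,-)$ lie in
$\End(\calf)$. The subgroups $f(S)$ and $f'(S)$ centralize each other,
since $\mu_f$ is a homomorphism. Thus
\[ x=f(x)f'(x)=f'(x)f(x)\qquad\text{for all }x\in S, \]
and so $(f')'=f$. Also, $ff'=f'f$, since both send $x$ to
$f^2(x)^{-1}f(x)$.

The first lemma shows, among other things, that the projections onto direct
factors of $\calf$ are exactly the admissible idempotents.

\begin{Lem}\label{l:adm}
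The following hold.
\begin{enuma}
\item The identity is admissible. If $f$ and $g$ are admissible, then so
are $f'$ and $fg$.
\item Assume $\calf=\cala\times\calb$ over $S=A\times B$, and let
$a\in\End(S)$ be the projection onto $A$. Then $a\in\Adm(\calf)$. For each
$f\in\Adm(\calf)$, we have $af|_A\in\Adm(\cala)$ and $(af|_A)'=af'|_A$.
\item If $e\in\Adm(\calf)$ is idempotent, then
$\calf=\calf|_{\le e(S)}\times\calf|_{\le\Ker(e)}$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} This follows from the identities
\[ \mu_{\Id}(x,y)=x,\qquad \mu_{f'}(x,y)=\mu_f(y,x),\qquad
\mu_{fg}(x,y)=\mu_f(\mu_g(x,y),y). \]

\smallskip\noindent\textbf{(b)} The map $a'$ is the projection onto $B$. So
$\mu_a$ is the morphism
$a\times a'\colon\calf\times\calf\to\cala\times\calb$ followed by the
multiplication isomorphism onto $\calf$. For $x,y\in A$, we have
$(af|_A)'(x)=a(f(x)^{-1}x)$ and $\mu_{af|_A}(x,y)=a(\mu_f(x,y))$, which
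gives the other two claims.

\smallskip\noindent\textbf{(c)} Put $A=e(S)$ and $B=\Ker(e)$. Since
$e^2=e$, we have $e'(S)\le B$, and so there are morphisms
\[ \calf\xrightarrow{\ (e,e')\ }\calf|_{\le A}\times\calf|_{\le B}
\xrightarrow{\ \mu_e\ }\calf . \]
For $x\in A$ and $y\in B$, we have $\mu_e(x,y)=xy$, $e(xy)=x$, and
$e'(xy)=y$. Also, $e(s)e'(s)=s$ for $s\in S$. Thus the two morphisms are
inverse to each other, and the second is multiplication.
\end{proof}

The second lemma lets us pass to local powers, and it accounts for the
normality of the automorphism in Theorem \ref{ThA}.

\begin{Lem}\label{l:central}
Let $f\in\Adm(\calf)$, and put $\theta=ff'=f'f$ and $Z=\theta(S)$. Then
\begin{enuma}
\item $Z$ is central in $\calf$, and $\theta$ is constant on
$\calf$-conjugacy classes;
\item every local power of $f$ is admissible; and
\item if $f$ is injective, then it is a normal automorphism of $\calf$.
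\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} We have $Z\le f(S)\cap f'(S)\le Z(S)$. Given
$\varphi\in\Hom_\calf(P,S)$, consider the morphisms
$\psi_1=\widehat{\mu_f}(\varphi\times\Id_S)$ and
$\psi_2=\widehat{\mu_f}(\Id_S\times\varphi)$ in $\calf$. They are defined
on $f(P)f'(S)$ and $f(S)f'(P)$, and are the identity on $f'(S)$ and $f(S)$,
respectively. For $x\in P$ and $z\in Z$,
\[ xz=f(x)\,z\,f'(x)\ \overset{\psi_1}{\longmapsto}\
f(\varphi(x))\,z\,f'(x)\ \overset{\psi_2}{\longmapsto}\
f(\varphi(x))\,z\,f'(\varphi(x))=\varphi(x)z. \]
So $Z$ is central. Being an endomorphism of $\calf$, $\theta$ sends
$\calf$-conjugate elements to $\calf$-conjugate elements of $Z$, and these
must be equal.

\smallskip\noindent\textbf{(b)} Let $g$ be a local power of $f$. On each
finite set, $\mu_g$ agrees with one of the homomorphisms $\mu_{f^n}$ (Lemma
\ref{l:adm}(a)), so $\mu_g$ is a homomorphism. For each $i\ge1$, the map
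\[ x\longmapsto f^{i+1}(x)^{-1}f^i(x)=\theta f^{i-1}(x)=f^{i-1}\theta(x) \]
takes values in $Z$ and is constant on $\calf$-conjugacy classes, by (a).
By telescoping, the same holds for $x\mapsto f(x)^{-1}f^n(x)$ for each
$n\ge1$, and hence for $\zeta(x)=f(x)^{-1}g(x)$. Now,
\[ \mu_g(x,y)=\mu_f(x,y)\,\zeta(x)\zeta(y)^{-1}. \]
Given $\varphi\in\Hom_{\calf\times\calf}(R,S\times S)$, use (a) to extend
$\widehat{\mu_f}(\varphi)$ to $\psi\in\Hom_\calf(\mu_f(R)Z,S)$ with
$\psi|_Z=\Id_Z$. The factor $\zeta(x)\zeta(y)^{-1}$ is fixed by $\psi$, and
does not change when $(x,y)\in R$ is replaced by $\varphi(x,y)$. So
$\psi\mu_g=\mu_g\varphi$ on $R$, and $\mu_g$ is a morphism.

\smallskip\noindent\textbf{(c)} By Lemma \ref{l:powers}(b) and part (b),
$f$ is bijective and $f^{-1}\in\Adm(\calf)\subseteq\End(\calf)$. So
$f\in\Aut(\calf)$. By (a), the homomorphism $f'=\theta f^{-1}=f^{-1}\theta$
has image $Z\le Z(\calf)$ and is constant on $\calf$-conjugacy classes.
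Thus $[f,S]=f'(S)\le Z(\calf)$, and $\foc(\calf)$ lies in $\Ker(f')$, which
is the group of fixed points of $f$.
\end{proof}

\begin{Rmk}
In \cite[Definition 4.1]{O}, normality of $f$ is expressed differently:
there should be $\chi\in\End(\calf)$ such that $f(x)\chi(x)=x$ for all $x$,
and such that multiplication is a morphism to $\calf$ from the product of
the images of $f$ and $\chi$. The automorphisms in Lemma \ref{l:central}(c)
satisfy this condition too, with $\chi=f'$. Indeed, the two images are
$\calf$ and $\calf|_{\le Z}$, and multiplication
$\calf\times\calf|_{\le Z}\to\calf$ is a morphism because $Z$ is central.
\end{Rmk}

\section{Uniqueness of factorizations}\label{s:KRS}

Let $\calf$ be a fusion system over $S$, and let $\Omega$ be a group acting
on it through a homomorphism $\Omega\to\Aut(\calf)$. For Theorem \ref{ThA},
take $\Omega=1$. By \eqref{e:full}, a direct factor of $\calf$ is
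$\Omega$-invariant exactly when its underlying subgroup is, and $\Omega$
then acts on that factor. We call $\calf$ \emph{$\Omega$-indecomposable} if
$S\ne1$ and $\calf$ is not the product of two $\Omega$-invariant subsystems
over nontrivial subgroups.

Let $\Adm^\Omega(\calf)$ be the set of admissible endomorphisms that
commute with the action of $\Omega$. By Lemmas \ref{l:adm} and
\ref{l:central}(b), it is closed under composition, under $f\mapsto f'$,
and under taking local powers, and it contains the projections of every
factorization into $\Omega$-invariant subsystems.

We need only the following form of Fitting's lemma.

\begin{Lem}\label{l:Fitting}
If $\calf$ is $\Omega$-indecomposable and $f\in\Adm^\Omega(\calf)$, then
$f$ or $f'$ is injective.
\end{Lem}

\begin{proof}
Let $e\in\Adm^\Omega(\calf)$ be an idempotent local power of $f$ (Lemma
\ref{l:powers}(a)). The subgroups $e(S)$ and $\Ker(e)$ are
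$\Omega$-invariant, so one of them is trivial by Lemma \ref{l:adm}(c). But
$\Ker(f)\le\Ker(e)$, and $\Ker(f')\le e(S)$ since each element fixed by $f$
is fixed by $e$.
\end{proof}

\begin{Lem}\label{l:exchange}
Assume $\calf=\cala\times\calb$ over $S=A\times B$, where both factors are
$\Omega$-invariant and $\cala$ is $\Omega$-indecomposable. Then for each
$f\in\Adm^\Omega(\calf)$, there is $h\in\Adm^\Omega(\calf)\cap\Aut(\calf)$
such that $h|_B=\Id_B$, and such that $h|_A$ is equal to $f|_A$ or $f'|_A$.
\end{Lem}

\begin{proof}
Let $a$ be the projection onto $A$. By Lemma \ref{l:adm}(b), we can apply
Lemma \ref{l:Fitting} to $af|_A\in\Adm^\Omega(\cala)$, and so there is
$g\in\{f,f'\}$ such that $ag|_A$ is injective. Put
$h=(g'a)'\in\Adm^\Omega(\calf)$. For $x\in A$ and $y\in B$,
\[ h(xy)=g'(x)^{-1}xy=g(x)y . \]
If $h(xy)=1$, then applying $a$ gives $ag(x)=1$, so $x=1$, and then $y=1$.
Thus $h$ is injective, and $h\in\Aut(\calf)$ by Lemma \ref{l:central}(c).
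\end{proof}

Together with Proposition \ref{p:exists}, the next theorem proves Theorem
\ref{ThA}.

\begin{Thm}\label{t:KRS}
Let $\calf$ be a fusion system over a discrete $p$-toral group $S$, and let
$\Omega\le\Aut(\calf)$. Suppose that
\[ \calf=\xxx\cale=\xxx[m]{\cale^*}, \]
where every factor is $\Omega$-invariant and $\Omega$-indecomposable. Then
$k=m$, and for some $\sigma\in\Sigma_k$ and some normal automorphism
$\alpha$ of $\calf$ that commutes with $\Omega$, we have
$\alpha(\cale_i)=\cale^*_{\sigma(i)}$ for all $i$.
\end{Thm}

\begin{proof}
Let $T_i$ and $T_j^*$ be the groups underlying $\cale_i$ and $\cale_j^*$,
and let $q_j\in\Adm^\Omega(\calf)$ be the projection onto $T_j^*$ given by
the second factorization. For $P\le S$, put
$\supp(P)=\{j\mid q_j(P)\ne1\}$. The set
$\Adm^\Omega(\calf)\cap\Aut(\calf)$ contains the identity; choose $\alpha$
in it so that
\[ \sum_{i=1}^k\bigl|\supp(\alpha(T_i))\bigr| \]
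is as small as possible. By Lemma \ref{l:central}(c), $\alpha$ is normal.
Put $A_i=\alpha(T_i)$ and $\cala_i=\alpha(\cale_i)$. Then
$\calf=\xxx\cala$, and the $\cala_i$ are $\Omega$-invariant and
$\Omega$-indecomposable.

Suppose that some $\supp(A_i)$ has at least two elements, and let $j$ be
one of them. Lemma \ref{l:exchange}, applied with $\cala=\cala_i$,
$\calb=\prod_{\ell\ne i}\cala_\ell$, and $f=q_j$, gives
$h\in\Adm^\Omega(\calf)\cap\Aut(\calf)$ that is the identity on $A_\ell$
for each $\ell\ne i$ and sends $A_i$ onto $q_j(A_i)$ or $q_j'(A_i)$. These
two subgroups have supports $\{j\}$ and $\supp(A_i)\smallsetminus\{j\}$. In
either case $h\alpha$ gives a smaller sum than $\alpha$, a contradiction.

So for each $i$, there is a unique index $\sigma(i)$ with
$A_i\le T^*_{\sigma(i)}$. Applying $q_j$ to $S=A_1\cdots A_k$ shows that
$T_j^*=\prod_{\sigma(i)=j}A_i$. Hence by \eqref{e:full},
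\[ \cale_j^*=\calf|_{\le T_j^*}=\prod_{\sigma(i)=j}\cala_i
\qquad(1\le j\le m). \]
Since $\cale_j^*$ is $\Omega$-indecomposable, this product has exactly one
factor. Thus $\sigma$ is a bijection, $k=m$, and
$\alpha(\cale_i)=\cala_i=\cale^*_{\sigma(i)}$ for all $i$.
\end{proof}

As a consequence, \cite[Corollary 5.3]{O} also holds without saturation.

\begin{Cor}
Let $\calf$ be a fusion system over a discrete $p$-toral group $S\ne1$. If
$Z(\calf)=1$ or $\foc(\calf)=S$, then apart from the order of the factors,
$\calf$ has exactly one factorization into indecomposable subsystems.
\end{Cor}

\begin{proof}
Under either hypothesis, the identity is the only normal automorphism of
$\calf$. Now apply Theorem \ref{ThA}.
\end{proof}

\end{document}
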